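# Multi-phase treatment with unobserved posttreatment confounding: identifying every site's cumulative average treatment effect via synthetic compliant sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multisite instrumental variable strategies identify the cumulative average treatment effect (ATE) of a multi-phase intervention under three demanding conditions. Posttreatment confounders must be measured, individuals must not select on their gains, and site-specific effects must be independent of site-specific compliance. We prove that all three conditions can be removed when unmeasured confounding has finite rank across sites. Each site may have its own unrestricted outcome equation. No parametric distribution, negative control, or later instrument is needed. Suppose that the rank in phase $t$ is $m_t$ and is visible in that phase's outcomes. With full Phase I compliance, $\max_t(m_t+m_{t+1})$ sites in general position identify the distribution of the potential outcomes under every treatment sequence in every site. This number cannot be lowered. Identification extends to noncompliance in Phase I. For two-phase trials with linear site-specific outcome equations, we obtain a root-$n$ asymptotically normal estimator and valid bootstrap inference.

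## 1 Introduction

### 1.1 Relevance

Many programs are delivered over several years, and their designers want to know what the full program would achieve. In Project STAR, for example, children were randomized within schools to small or regular kindergarten classes, but some changed class type a year later. Hong, Qin, Xu and Yang (2025) showed how differences among schools can identify the cumulative ATE of two years in a small class. They named unobserved posttreatment confounding as the first limitation of their strategy and of the existing alternatives. This article addresses that problem.

### 1.2 Methodological Challenges

*Unobserved posttreatment confounding.* A child may be moved because of behavior that emerged in kindergarten and was never recorded. Such behavior responds to the first treatment and predicts both the next treatment and the outcome.

*Selection on gains.* Parents and teachers may keep a child in a small class because they expect that child to benefit.

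*Site effects related to compliance.* Schools where the program works well may also enforce it well. The association across schools between compliance rates and intention-to-treat effects is then confounded.

*Many phases.* These problems recur in every phase, although randomization occurs only once.

### 1.3 Constraints of Existing Causal Inference Strategies

*Inverse probability weighting* (Robins et al., 2000) requires all confounders to be measured.

*Multisite instrumental variable strategies* (Reardon and Raudenbush, 2013; Hong et al., 2025) permit unmeasured baseline confounding. Yang et al. (2026) extend them to any number of phases. They retain measured posttreatment confounders, zero within-site covariance between gains and compliance, and between-site independence.

*Principal stratification* across trials or sites assumes that stratum-specific outcomes are homogeneous (Jiang et al., 2016) or that effects are uncorrelated with stratum shares (Yuan et al., 2019). Wang et al. (2026) use a hidden Markov model to identify effects among always-compliers.

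*Proximal inference* (Miao et al., 2018; Tennenholtz et al., 2020; Ying et al., 2023) accommodates hidden time-varying confounders through proxies that satisfy exclusion restrictions. Neither the site nor an intermediate test score is such a proxy when both directly affect treatment and outcome.

*Signed combinations of groups* are the closest antecedent of our approach. They underlie synthetic controls (Abadie et al., 2010; Shi et al., 2022), including dynamic versions for panel data (Agarwal et al., 2022). Han and Xu (2025) combine outcome distributions across instrument values and transfer linear relations from one potential outcome to the other. Their single-phase analysis requires the instrument to be independent of the potential outcomes, which site membership is not.

### 1.4 Proposed Synthetic Site Strategy

Our strategy uses whole outcome distributions and has two stages. First, it translates the sites' distributions until they lie in a common low-dimensional space. Second, it forms a signed combination of sites in which the distribution of the noncompliers cancels. The result behaves like the target site under full compliance.

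Finite-dimensional spans of outcome distributions are familiar from mixture models (Henry et al., 2014). Alignment to such a span is used in curve registration (Wagner and Kneip, 2019), where general warps are hard to identify beyond rank one (Chakraborty and Panaretos, 2021). We prove that translations are generically identified at every rank, for every space of measures. This is what allows site-specific effects to be unrestricted. To our knowledge, no earlier result identifies the cumulative ATE under all the challenges in Section 1.2 without proxies or further instruments.

Section 2 presents the results, and Section 3 discusses their scope. The proofs are in the supplementary material.

## 2 Identification and Estimation of the Cumulative ATE via Synthetic Sites

### 2.1 Notation and the Causal Estimand

There are $K$ sites and $T\ge2$ phases. Let $Z\in\{0,1\}$ be the assignment, $D_t\in\{0,1\}$ the treatment received in phase $t$, and $Y_t\in\mathbb R^p$ the outcome at the end of that phase. Write $\bar d_t=(d_1,\dots,d_t)$, and let $P_k$ and $E_k$ refer to individuals in site $k$. Potential outcomes $Y_t(z,\bar d_t)$ satisfy the stable unit treatment value assumption. They may depend on $z$, so there is no exclusion restriction. The observed outcomes have a joint Lebesgue density given the site, assignment, and treatments.

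Under *full Phase I compliance*, $D_1=Z$, and only sequences with $d_1=z$ are considered. Under *Phase I noncompliance*, all four values of $(Z,D_1)$ occur. The site-specific and average cumulative ATEs are
$$
\Delta_k=E_k\{Y_T(1,1,\dots,1)-Y_T(0,0,\dots,0)\},\qquad \delta=\frac1K\sum_{k=1}^K\Delta_k ,
$$
whenever the expectations exist.

### 2.2 Theoretical Model

We decompose each potential outcome into a site function and an individual residual:
$$
Y_t(z,\bar d_t)=a_k(\ell)+R_t(z,\bar d_t),\qquad \ell=(z,d_1,r_1,\dots,d_{t-1},r_{t-1},d_t),\tag{1}
$$
where $r_s=R_s(z,\bar d_s)$. We call $\ell$ a *phase-$t$ history* and $(\ell,r,d)$ a *successor* of $\ell$. The functions $a_k$ are measurable and otherwise unrestricted. The residuals need not have mean zero.

Within a site, past residuals and past outcomes determine each other through a triangular map that preserves Lebesgue measure. Thus $a_k$ is an arbitrary function of the site, the assignment, the treatments, and the earlier outcomes. It includes all the site-level intercepts, effects, interactions, and slopes in the model of Hong et al. (2025).

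Let $H_1$ be the vector of all potential residuals. For $t\ge2$, let $H_t$ collect the potential residuals of phases $t,\dots,T$ under all sequences that begin with $(z,\bar d_{t-1})$. Define a finite measure $W_k(\ell)$ by
$$
P_k(\text{history}\in d\ell,\ H_t\in B\mid Z=z)=W_k(\ell)(B)\,d\ell .
$$
Here $d\ell$ is Lebesgue measure on the residuals and counting measure on the treatments. "Almost every history" refers to this measure. Let $G_k(\ell)$ be the marginal of $W_k(\ell)$ for the current residual $R_t(z,\bar d_t)$.

**Table 1.** Glossary

| Notation | Definition |
|---|---|
| $a_k(\ell)$ | Contribution of site $k$ to the outcome after history $\ell$ |
| $W_k(\ell)$ | Unnormalized distribution of current and future potential residuals among those with history $\ell$ |
| $G_k(\ell)$ | Unnormalized distribution of their realized current residual |
| $\tau_b$ | Translation of a measure by $b\in\mathbb R^p$ |

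Two facts follow from the definitions. First, at the outcome history corresponding to $\ell$, the data reveal $\tau_{a_k(\ell)}G_k(\ell)$. Second, everyone receives one of the two treatments in the next phase, so for almost every $\ell$,
$$
W_k(\ell)\{R_t\in dr,\ H_{t+1}\in B\}=\{W_k(\ell,r,0)+W_k(\ell,r,1)\}(B)\,dr.\tag{2}
$$

### 2.3 Identification Assumptions

Fix positive integers $m_1,\dots,m_T$.

**Assumption 1.** *Within-site randomization.* In every site, $Z$ is independent of $H_1$, and both arms have positive probability.

**Assumption 2.** *Finite-rank confounding.* For almost every phase-$t$ history $\ell$, the measures $W_1(\ell),\dots,W_K(\ell)$ span a space of dimension at most $m_t$.

Assumption 2 limits the number of ways in which sites differ in hidden composition and selection. It does not limit the strength of confounding. It allows treatment to depend on the potential outcomes themselves.

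**Assumption 3.** *Informative variation between sites.* The families $W_1(\cdot),\dots,W_K(\cdot)$ are independent, jointly measurable draws from a population of sites. For almost every phase-$t$ history $\ell$, a nonrandom $m_t$-dimensional space $\mathcal W(\ell)$ contains $W_k(\ell)$, and the following hold.

(a) The marginalization $W\mapsto G$ is one-to-one on $\mathcal W(\ell)$.

(b) For almost every successor $\ell'$ of $\ell$, the pair $\{W_k(\ell),W_k(\ell')\}$ has probability zero of lying in any given proper linear subspace of $\mathcal W(\ell)\times\mathcal W(\ell')$.

(c) Under Phase I noncompliance, (b) also holds for $\ell'=(z,d)$ with $W_k(\ell)$ replaced by the pair $\{W_k(1-z,0),W_k(1-z,1)\}$. Here $\mathcal W(\ell)$ is replaced by the smallest subspace containing that pair almost surely.

Part (a) is a completeness condition: hidden differences must leave some trace in the outcome distribution. Parts (b) and (c) require selection to vary across sites, although the variation may be arbitrarily small. Part (b) entails full support for the outcomes. None of the assumptions restricts the dependence between $a_k$ and $W_k$.

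Define
$$
K^*=\begin{cases}\max_{t<T}(m_t+m_{t+1})&\text{under full Phase I compliance},\\ \max\{3m_1,\ \max_{t<T}(m_t+m_{t+1})\}&\text{under Phase I noncompliance}.\end{cases}
$$

**Theorem 1.** *Suppose that Assumptions 1–3 hold and $K\ge K^*$. With probability one over the draw of the sites, the following is true for all site functions $a_1,\dots,a_K$. Every model of the form (1) that satisfies Assumptions 1 and 2 and reproduces the observed distributions has the true joint distribution of*
$$\{Y_1(z,d_1),\dots,Y_T(z,\bar d_T)\}$$
*in every site and under every sequence $(z,\bar d_T)$. In particular, $\Delta_1,\dots,\Delta_K$ and $\delta$ are identified.*

The theorem also identifies quantile effects and the outcomes of any rule that assigns treatment from earlier outcomes. If all ranks are at most $m$, then $2m$ sites suffice for any number of phases, or $3m$ under Phase I noncompliance. The proof further shows that $(m_1,\dots,m_T)$ is the lexicographically smallest rank vector of any model that fits the data.

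### 2.4 Site Alignment and Synthetic Compliant Sites

*Alignment.* We may express residuals on the scale of site 1, so that $a_1=0$. Suppose that the site functions are known before phase $t$. The measures $\tau_{a_k(\ell)}G_k(\ell)$ are then known. Section S1 shows that, up to a common translation, there is only one way to translate them into an $m_t$-dimensional space. This determines $a_k(\ell)$ and $G_k(\ell)$.

*Initial weights.* Fix a target site $k$ and a sequence $(z,\bar d_T)$. Write $\ell_1=(z,d_1)$ and $\ell_{t+1}=(\ell_t,r_t,d_{t+1})$. Under full Phase I compliance, let $\lambda(\ell_1)\in\mathbb R^K$ be the $k$th unit vector $e_k$. Otherwise, let it solve
$$
\sum_j\lambda_jG_j(1-z,d)=G_k(1-z,d)\quad(d=0,1),\qquad \sum_j\lambda_jG_j(z,1-d_1)=0.\tag{3}
$$

*Later weights.* Given $\lambda(\ell_t)$, let $\lambda(\ell_{t+1})$ solve
$$
\sum_j\lambda_j G_j(\ell_t)=\sum_j\lambda_j(\ell_t)G_j(\ell_t),\qquad \sum_j\lambda_jG_j(\ell_t,r_t,1-d_{t+1})=0.\tag{4}
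$$
The first equation preserves the synthetic population already constructed. The second cancels those who leave the sequence in the next phase. We use minimum-norm solutions. Section S2 shows that they exist and that the potential residuals in site $k$ have distribution
$$
\sum_j\lambda_j(\ell_T)\,G_j(\ell_T)(dr_T)\,dr_1\cdots dr_{T-1}.\tag{5}
$$
Equation (1) converts this into the distribution of the potential outcomes.

The regression estimator of Hong et al. (2025) is also a signed combination of sites. Its weights cancel the *proportion* of noncompliers. The weights in (4) cancel their entire outcome distribution and therefore, by completeness, their hidden composition.

### 2.5 Two Examples

*Example 1: continuous confounders and three sites.* Consider two phases with full Phase I compliance. Let $U$ and $L=\{L(0),L(1)\}$ be unobserved baseline and posttreatment variables of any dimension. Suppose that $(U,L,H_1)$ has the same unknown distribution in all sites, with positive residual densities along each sequence. Site-specific shifts in $U$ or $L$ that enter the outcomes additively are absorbed in $a_k$. Let
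$$
P_k(D_2=1\mid Z=z,U,L,H_1)=s_{kz}+s'_{kz}\,\phi_z(U,L,H_1),
$$
where $\phi_z$ is an unknown bounded score and $(s_{kz},s'_{kz})$ has a density across sites. The score may depend on the individual's own gain.

At a given Phase I residual, let $w_0$ be the unnormalized distribution of $H_2$, and let $w_1$ be the same distribution weighted by $\phi_z$. The two Phase II measures are
$$s_{kz}w_0+s'_{kz}w_1\qquad\text{and}\qquad(1-s_{kz})w_0-s'_{kz}w_1 .$$
Thus $m_1=1$ and $m_2=2$. Assumption 3 holds if $E\{\phi_z\mid R_1(z,z),R_2(z,z,d)\}$ is nonconstant in $R_2$ at almost every value of $R_1$, for each $z$ and $d$.

Three sites therefore identify all three site-specific cumulative ATEs. This holds however the site effects, including those transmitted through $L$, are related to compliance.

*Example 2: time-varying latent classes.* Each individual enters phase $t$ in an unobserved class $C_t\in\{1,\dots,m_t\}$, with $m_{T+1}=1$. Given history $\ell$ and $C_t=h$, the pair $(R_t,C_{t+1})$ has density $A(\ell,r)_{h'h}$ at $(r,h')$. The matrices $A(\ell,r)$ are unknown, common to all sites, and have no zero rows. Potential residuals are generated by applying them along each branch of the treatment tree with independent noise.

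Site $k$ has its own initial class distribution $\pi_k$. It also has its own vector $\beta_k(\ell)$ of class-specific probabilities of the last treatment in $\ell$, given the earlier history. Under full Phase I compliance, $\beta_k(\ell_1)$ is a vector of ones. With $\circ$ denoting the entrywise product, the class masses are
$$
x_k(\ell_1)=\beta_k(\ell_1)\circ\pi_k,\qquad x_k(\ell,r,d)=\beta_k(\ell,r,d)\circ A(\ell,r)x_k(\ell).\tag{6}
$$
The measure $W_k(\ell)$ combines $m_t$ fixed distributions with coefficients $x_k(\ell)$, so Assumption 2 holds.

Suppose that the class-specific densities of $R_t$ are linearly independent, which gives Assumption 3(a). Suppose also that the pairs $(\pi_k,\beta_k)$ are independent and identically distributed across sites. Finally, let the free coordinates of $\pi_k$, of the Phase I probabilities, and of the later probabilities along any given history have a joint density. Each new vector in (6) then has a density given the earlier ones, which gives Assumptions 3(b) and 3(c).

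### 2.6 The Required Number of Sites

Consider Example 2 with scalar outcomes. For a phase-$t$ history $\ell$ on the experimental sequence, let $\mu_{kh}(\ell,r)$ be the mean of $Y_T(1,\dots,1)$ in site $k$, given the potential residuals in $(\ell,r)$ and potential class $h$ in phase $t+1$.

**Theorem 2.** *In Example 2, assume full Phase I compliance, fixed site functions, and integrable potential outcomes. Suppose that the entries within each matrix $A(\ell,r)$ are positive with uniformly bounded ratios, and that the treatment probabilities after Phase I are bounded away from zero and one.*

*Suppose that $K<m_t+m_{t+1}$ for some $t$. Suppose also that the class in phase $t+1$ matters: for two classes $h,h'$, we have $\mu_{kh}(\ell,r)>\mu_{kh'}(\ell,r)$ for all $k$ on a set of $(\ell,r)$ of positive measure.*

*Then, with probability one, neither $\delta$ nor any $\Delta_k$ is identified. Each takes all values in a nondegenerate interval over latent class models with the same numbers of classes and the same observed distributions.*

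Thus $K^*$ is the exact threshold under full Phase I compliance. The proof leaves the site functions unchanged, so the lower bound holds even when they are known. Allowing every site its own outcome equation costs no additional sites.

### 2.7 Estimation and Statistical Inference

We return to the design of Hong et al. (2025), with two phases, scalar outcomes $V=Y_1$ and $Y=Y_2$, and full Phase I compliance. Write $D=D_2$. Fix an arm $z$ and suppress it in the notation, so that observed moments are conditional on $Z=z$. Suppose that
$$
V=\alpha_k+R_1,\qquad Y(d)=\gamma_{kd}+\theta_{kd}R_1+R_2(d),\tag{7}
$$
with the normalization $\alpha_1=\gamma_{10}=\gamma_{11}=0$. Let $\vartheta$ collect the free coefficients. The residual distributions and the selection mechanism remain nonparametric.

**Assumption 4.** *Regularity.* The following hold in each arm.

(a) The space $\mathcal W(\ell_1,r,d)$ does not depend on $r$.

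(b) For each of the three marginal spaces (Phase I, and Phase II with $d=0,1$), a basis and its distributional derivatives are jointly linearly independent.

(c) The moment generating functions of $V$ and $Y$ are finite near zero, and the true $\vartheta$ is interior to a known compact set $\Theta$.

(d) The site-by-arm groups are independent random samples. Their shares of the total sample size $n$ have positive limits.

Part (b) is a first-order analogue of strong identifiability in mixture models (Chen, 1995).

*Stage 1 analysis.* For a trial value of $\vartheta$, put $\rho_1=V-\alpha_k$ and $\rho_2=Y-\gamma_{kD}-\theta_{kD}\rho_1$. Choose an integer $J$. For $0\le i,j\le J$, form
$$
M(\vartheta)=\big[E_k(\rho_1^j)\big]_{j;\,k},\qquad M_d(\vartheta)=\big[E_k\{\rho_1^i\rho_2^j\,1(D=d)\}\big]_{j;\,(k,i)},
$$
where $j$ indexes rows. Estimate these matrices by sample means. Let $\hat\vartheta$ minimize over $\Theta$ the sum of the squared Frobenius distances from $M$, $M_0$, and $M_1$ to the matrices of rank at most $m_1$, $m_2$, and $m_2$, respectively. Denote the nearest such matrices by $\hat M$, $\hat M_0$, and $\hat M_1$.

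*Stage 2 analysis.* For target site $k$, let $\hat\lambda=(\lambda^{(0)},\dots,\lambda^{(J)})$, with $\lambda^{(i)}\in\mathbb R^K$, be the minimum-norm least squares solution of
$$
\hat M\lambda^{(0)}=\hat Me_k,\qquad \hat M\lambda^{(i)}=0\quad(1\le i\le J),\qquad \hat M_{1-z}\lambda=0.\tag{8}
$$
Estimate the site's mean outcome under full compliance in arm $z$ by
$$
\hat\gamma_{kz}+\hat\theta_{kz}(\hat Me_k)_1+(\hat M_z\hat\lambda)_1,\tag{9}
$$
where the subscript 1 selects row $j=1$. The difference between the arms is $\hat\Delta_k$.

**Theorem 3.** *Suppose that (7) and Assumptions 1–4 hold and $K\ge m_1+m_2$. For almost every draw of the sites, there is a finite $J_0$ with the following property. For each fixed $J\ge J_0$, the vector $\sqrt n\,(\hat\Delta_k-\Delta_k)_{k\le K}$ converges to a centered normal distribution. Resampling individuals within site-by-arm groups consistently estimates that distribution.*

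Bootstrap intervals for $\Delta_k$ and $\delta$ therefore have their nominal asymptotic coverage whenever the limiting variance is positive. The inference concerns the $K$ sites in the study.

## 3 Discussion

### 3.1 Contributions of This Study

Under finite-rank confounding, one randomization per site identifies each site's cumulative ATE. The result allows unobserved posttreatment confounders, selection on gains, arbitrary dependence between site effects and compliance, and noncompliance in every phase. Because each $\Delta_k$ is identified, the relationship between a site's effectiveness and its compliance can be studied empirically.

### 3.2 Limitations and Future Research

First, our assumptions and those of Hong et al. (2025) are not nested. Their strategy restricts means, whereas ours restricts how distributional shapes differ across sites. Unrestricted site-specific variances, for example, generally violate Assumption 2.

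Second, the assumptions are only partly testable. The data can refute the claim that the outcome distributions align in $m_t$ dimensions. They cannot exclude hidden differences that leave no trace in those distributions.

Third, the results concern continuous outcomes, and Theorem 3 covers only model (7). It requires large samples within sites, and $J_0$ depends on the unknown distribution. Precision may be poor when selection varies little across sites. We have not studied finite-sample performance, and inference with many small sites remains open.

# Supplementary Material

Section S1 proves that alignment is unique. Sections S2, S3, and S4 prove Theorems 1, 2, and 3.

## S1 Uniqueness of the Alignment

Let $S$ be an $m$-dimensional space of finite signed measures on $\mathbb R^p$, with $m\ge1$. There are uncountably many candidate translations. The first lemma reduces them to a countable set.

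**Lemma 1.** *(i) If $b\ne0$, then $\tau_bS\ne S$.*

*(ii) There is a countable subgroup $\Gamma\subset\mathbb R^p$ with the following property. Whenever a finite sum $\sum_k\tau_{b_k}s_k$ with $s_k\in S$ is zero, the terms with $b_k$ in any one coset of $\Gamma$ also sum to zero.*

*Proof.* Let $\mathcal R$ be the ring of finitely supported signed measures under convolution. A nonzero $q\in\mathcal R$ has a nonzero real-analytic Fourier transform, which is therefore nonzero on a dense set. Hence, for any finite signed measure $s$,
$$
q\ne0\ \text{ and }\ q*s=0\quad\Longrightarrow\quad s=0.\tag{S1}
$$
In particular, $\mathcal R$ is an integral domain.

(i) If $\tau_bS=S$, the Cayley–Hamilton theorem gives a nonzero polynomial in $\tau_b$ that annihilates $S$. This contradicts (S1).

(ii) Take a basis $f_1,\dots,f_m$ of $S$, and let
$$\mathcal N=\Big\{y\in\mathcal R^m:\sum_hy_h*f_h=0\Big\}.$$
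Choose a maximal family $y^1,\dots,y^N\in\mathcal N$ that is linearly independent over the fraction field of $\mathcal R$. The family may be empty. Let $\Gamma$ be the group generated by the finitely many atoms of its entries.

We claim that $y\in\mathcal N$ if and only if all minors of order $N+1$ of $[y^1,\dots,y^N,y]$ vanish. Necessity follows from maximality. Conversely, if the minors vanish, clearing denominators gives $q*y\in\mathcal N$ for some $q\ne0$. Then $y\in\mathcal N$ by (S1).

The minors are linear in $y$, with coefficients supported in $\Gamma$. Convolution with such a coefficient commutes with restriction to a coset of $\Gamma$. Thus the restriction of any $y\in\mathcal N$ to a coset also belongs to $\mathcal N$. Apply this to the $y$ that places the coordinate vector of $s_k$ at $b_k$, summed over $k$. ∎

**Lemma 2.** *Let $s_1,\dots,s_K$ be independent random elements of $S$, each lying in any given proper subspace with probability zero. If $K\ge m+1$, then almost surely, simultaneously for all $b_1,\dots,b_K$,*
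$$
\dim\operatorname{span}\{\tau_{b_k}s_k\}\le m\quad\Longrightarrow\quad b_1=\dots=b_K .
$$

*Proof.* It suffices to treat $K=m+1$, since any two indices belong to a subset of that size.

First fix a set $I$ of indices and nonrandom shifts $(b_k)_{k\in I}$. If a subspace $E$ does not contain $\tau_{b_k}S$, then $\tau_{b_k}s_k\notin E$ almost surely. Adding the vectors one at a time and conditioning on the earlier ones shows that they are almost surely linearly independent when $|I|\le m$.

Suppose that $|I|=m+1$ and the shifts are not all equal. Order them so that $b_1\ne b_{m+1}$. By Lemma 1(i), $\tau_{b_1}s_1\notin\tau_{b_{m+1}}S$ almost surely. The first $m$ vectors therefore span an $m$-dimensional space different from $\tau_{b_{m+1}}S$, and the last vector almost surely lies outside it.

These conclusions hold simultaneously, almost surely, for the countably many choices of $I$ and $(b_k)\in\Gamma^I$. On that event, consider any nontrivial relation $\sum_kc_k\tau_{b_k}s_k=0$. Lemma 1(ii) gives a nontrivial subrelation whose shifts lie in one coset. A common translation moves them into $\Gamma$. The subrelation must therefore involve all $m+1$ indices and have equal shifts. ∎

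## S2 Proof of Theorem 1

*Step 1: properties of the sampled sites.* Almost surely, the following hold for almost every phase-$t$ history $\ell$ and successor $\ell'$.

**(P1)** The $G_k(\ell)$ span $m_t$ dimensions, and any $m_t$ of them are linearly independent. If the $\tau_{b_k}G_k(\ell)$ span at most $m_t$ dimensions, all the $b_k$ are equal.

**(P2)** The $K$ pairs $\{G_k(\ell),G_k(\ell')\}$ span the product of the spans of their two components. Under Phase I noncompliance, the same holds for the pairs in Assumption 3(c).

To see this, first fix the histories. Independent vectors that give no mass to proper subspaces are almost surely in general position. Together with Assumption 3(a) and $K\ge K^*$, this gives (P2) and the first part of (P1). In Assumption 3(c), the product space has dimension at most $3m_1$. Lemma 2 gives the rest of (P1), because $K^*\ge m_t+1$.

These events are jointly measurable in the draw and the history. Indeed, identify each measure with its Fourier transform in $L^2$ of a Gaussian measure. Rank conditions then concern Gram determinants, which are measurable and are continuous in the shifts. The nonconstant shift vectors form a countable union of compact sets, and the minimum of a sum of Gram determinants over each such set is measurable. Fubini's theorem now gives the assertion. Fix a draw with these properties; they do not involve the $a_k$.

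*Step 2: normalization.* In any model, replace each potential residual $R_t$ by $a_1(\ell)+R_t$. This transforms histories by a measure-preserving bijection common to all sites. Given the history, it also transforms $H_t$ by a bijection common to all sites.

At corresponding histories, the new site function is $a_k-a_1$ and the new marginal is $\tau_{a_1(\ell)}G_k(\ell)$. The potential outcomes, Assumptions 1 and 2, and (P1) and (P2) are preserved. We may thus take $a_1=0$ in both the true model and any competing model.

*Step 3: the site functions.* Mark a competing model with tildes. Suppose that $\tilde a_k=a_k$ almost everywhere before phase $t$, which is vacuous for $t=1$. The two models then map almost every phase-$t$ residual history to the same outcome history. Since their observed distributions agree,
$$
\tilde G_k(\ell)=\tau_{a_k(\ell)-\tilde a_k(\ell)}G_k(\ell)
$$
for almost every $\ell$. The left sides span at most $m_t$ dimensions by Assumption 2. By (P1), $a_k(\ell)-\tilde a_k(\ell)$ does not depend on $k$, and it is zero for $k=1$. By induction, $\tilde a_k=a_k$ and $\tilde G_k=G_k$ almost everywhere in all phases.

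The same argument shows that a competing model with ranks $m_1,\dots,m_{t-1}$ in the earlier phases has rank at least $m_t$ in phase $t$. This proves the assertion about lexicographic minimality.

In either model, marginalization maps a space of dimension at most $m_t$ onto one of dimension $m_t$. It is therefore injective, so
$$
\sum_j\nu_jG_j(\ell)=0\quad\Longrightarrow\quad\sum_j\nu_jW_j(\ell)=0.\tag{S2}
$$
Apply (S2) and (2) to a basis of the vectors $\nu$ satisfying the left side. For almost every $(\ell,r)$, we obtain, simultaneously for all $\nu$,
$$
\sum_j\nu_jG_j(\ell)=0\quad\Longrightarrow\quad\sum_j\nu_j\{W_j(\ell,r,0)+W_j(\ell,r,1)\}=0.\tag{S3}
$$

*Step 4: the counterfactual distribution.* By (P2), equations (3) and (4) have solutions almost everywhere. Their minimum-norm solutions are measurable and are the same in both models. We show by induction that, in either model,
$$
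P_k\{(R_1,\dots,R_{t-1})\in d\bar r_{t-1},\ H_t\in B\}=\sum_j\lambda_j(\ell_t)W_j(\ell_t)(B)\,d\bar r_{t-1},\tag{S4}
$$
where the left side refers to the potential residuals along the target sequence.

Let $Q_j$ be the distribution of $H_1$ in site $j$. Under full Phase I compliance, Assumption 1 gives $W_k(\ell_1)=Q_k$, which is (S4) for $t=1$. Under Phase I noncompliance, it gives $W_j(z,0)+W_j(z,1)=Q_j$ in both arms. Equations (3) and (S2) then imply
$$
\sum_j\lambda_jW_j(z,d_1)=\sum_j\lambda_jQ_j=\sum_d\sum_j\lambda_jW_j(1-z,d)=\sum_dW_k(1-z,d)=Q_k .
$$

Now assume (S4) in phase $t$. The pair $(R_t,H_{t+1})$ is a subvector of $H_t$. By (2), the distribution of $(R_1,\dots,R_t,H_{t+1})$ has the measure-valued density
$$
\sum_j\lambda_j(\ell_t)\{W_j(\ell_t,r_t,0)+W_j(\ell_t,r_t,1)\}.
$$
By (S3) and the first equation in (4), we may replace $\lambda(\ell_t)$ with $\lambda(\ell_{t+1})$. By (S2) and the second equation, the terms with treatment $1-d_{t+1}$ then sum to zero. This proves (S4) in phase $t+1$.

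Taking $t=T$ and marginalizing gives (5) in both models. That distribution is absolutely continuous, and the site functions agree almost everywhere. Equation (1) therefore yields the same distribution of potential outcomes. ∎

## S3 Proof of Theorem 2

Write the estimand as $\sum_k\omega_k\Delta_k$, where the $\omega_k$ are nonnegative and not all zero. For a phase-$t$ history $\ell$ on the experimental sequence, abbreviate
$$A=A(\ell,r),\qquad x_k=x_k(\ell),\qquad c_{kd}=x_k(\ell,r,d).$$
Then $c_{k0}+c_{k1}=Ax_k$. Let $\xi_k=A(\ell_{t-1},r_{t-1})\cdots A(\ell_1,r_1)\pi_k$ be the class masses under full compliance. With $\mu_k=(\mu_{kh})_h$,
$$
E_kY_T(1,\dots,1)=\int\mu_k^\top A\,\xi_k\,d\bar r_t.\tag{S5}
$$
Put $\kappa=e_h-e_{h'}$ and $x^*=\sum_k\omega_k(\kappa^\top\mu_k)\xi_k$. By hypothesis, $x^*\ne0$ on a set of histories of positive measure.

*Step 1: no synthetic site exists.* Fix a history in that set, and condition on all the $\pi_k$ and $x_k$. The matrix $X=[x_1,\dots,x_K]$ almost surely has rank $\min(K,m_t)$. Hence the subspace $\{\lambda:X\lambda\in\mathbb Rx^*\}$ has dimension at most
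$$\max(K-m_t,0)+1\le m_{t+1}.$$
The $m_{t+1}\times K$ matrix $[c_{10},\dots,c_{K0}]$ has a conditional density, so it is almost surely injective on this subspace. Thus $(x^*,0)$ is outside the span of the pairs $(x_k,c_{k0})$. By Fubini's theorem, almost surely this holds on a set of histories of positive measure.

Let $g>0$ be the smallest entry of $A$. Project $(x^*,0)$ onto the orthogonal complement of the pairs $(x_k,c_{k0}/g)$. Scale the projection to unit length if it is nonzero, and call it $(v,u)$. These are measurable functions of the history, and
$$
u^\top c_{k0}=-g\,v^\top x_k\quad\text{for all }k,\qquad v^\top x^*\ge0 .
$$
The inequality is strict on a set of positive measure.

*Step 2: an equivalent model.* For small real $\eta$, put $N=I+\eta\kappa u^\top$. At each $(\ell,r)$ in phase $t$ of the experimental sequence, set
$$
\tilde A(\ell,r)=A-\eta g\kappa v^\top,\qquad \tilde A\{(\ell,r,0),\cdot\}=A\{(\ell,r,0),\cdot\}N^{-1},\qquad \tilde c_{k0}=Nc_{k0}.
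$$
Let the new probability of treatment in phase $t+1$ be $c_{k1}/(c_{k1}+\tilde c_{k0})$, entrywise. Leave everything else unchanged.

The entries of $\kappa$ sum to zero, so the modified matrices still integrate to one in each column. The entries of each original matrix, and those of each $c_{k0}$, have uniformly bounded ratios. All modified entries are therefore positive for $|\eta|<\eta_0$, where $\eta_0$ does not depend on the history. We have defined a valid latent class model.

Step 1 gives $c_{k1}+\tilde c_{k0}=\tilde Ax_k$, so the new class masses at the two successors are $c_{k1}$ and $\tilde c_{k0}$. The treated branch is unchanged. On the untreated branch, $N^{-1}$ cancels $N$. The observed distribution is thus unchanged in every site.

The control arm, $\mu_k$, and $\xi_k$ are also unchanged. By (S5), the estimand changes by
$$-\eta\int g\,v^\top x^*\,d\bar r_t .$$
The integral is positive. It is finite because its integrand is at most $\sum_k\omega_k|\mu_k|^\top A\xi_k$. Varying $\eta$ proves the theorem. ∎

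## S4 Proof of Theorem 3

Fix an arm and a draw satisfying (P1) and (P2). In fixed bases of the three marginal spaces, let $x_k$ and $x_{kd}(r)$ be the coordinates of $G_k(\ell_1)$ and $G_k(\ell_1,r,d)$. By Assumption 4(c) and (P1), the basis elements and the functions $x_{kd}$ are exponentially integrable. We repeatedly use the fact that such a measure or function is zero if all its moments vanish, because its Fourier transform is analytic.

At the true parameter, $M=FX$ and $M_d=F_dX_d$. Here $F$ and $F_d$ hold the moments of the bases, $X$ has columns $x_k$, and $X_d$ has columns $\int r^ix_{kd}(r)\,dr$. Let $F'$ and $F'_d$ hold the moments of the derivatives of the bases.

For large $J$, the matrices $[F,F']$ and $[F_d,F_d']$ have full column rank. Indeed, their null spaces decrease with $J$ and have zero intersection, by analyticity and Assumption 4(b). Similarly, (P1) implies that $X$ and $X_d$ have full row rank for large $J$.

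*Step 1: global uniqueness.* Suppose that a trial parameter meets the three rank constraints for every $J$. The constraint on $M$ and (P1) imply that its $\alpha_k$ are correct. On $\{D=d\}$, we then have $\rho_2=R_2+b_k(R_1)$ for affine functions $b_k$ with $b_1(0)=0$.

The columns of the infinite matrix $M_d$ span a space $\mathcal V$ of sequences, of dimension at most $m_2$. If the coefficients of a polynomial $q$ annihilate $\mathcal V$, then
$$r\longmapsto\int q\;d\{\tau_{b_k(r)}G_k(\ell_1,r,d)\}$$
has all moments zero and vanishes almost everywhere. Countably many such polynomials define $\mathcal V$. Hence, for almost every $r$, the moment sequences of these $K$ translated measures lie in $\mathcal V$.

By (P1), $b_k(r)$ equals a common value $b(r)$. The space $\mathcal V$ then consists exactly of the moment sequences of the marginal space translated by $b(r)$. Lemma 1(i) makes $b$ constant, and $b_1(0)=0$ makes it zero. The trial parameter is therefore the true one.

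For each $J$, the rank constraints are polynomial equations in $\vartheta$. Their solution sets decrease with $J$ and eventually stabilize, by the Hilbert basis theorem. The true parameter is thus the only solution for all large $J$.

*Step 2: nonsingularity.* The tangent space at $M$ to the matrices of the same rank is
$$\{\dot M:\dot M(\ker M)\subset\operatorname{col}M\}.$$
Consider a direction $\dot\vartheta$ for which the derivatives of all three matrices are tangent.

We have $\dot M=F'\dot X$, where $\dot X$ has columns $\dot\alpha_kx_k$. Since $[F,F']$ has full column rank, tangency means that $\ker X\subset\ker\dot X$. Equivalently, $\dot X=BX$ for a square matrix $B$. Each $x_k$ is then an eigenvector of $B$.

A matrix of order $m$ is scalar if it has $m+1$ eigenvectors of which any $m$ are independent. To see this, express the last eigenvector in terms of the others; all coefficients are nonzero, so all eigenvalues agree. Thus $\dot\alpha_k=\dot\alpha_1=0$.

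Given $\dot\alpha=0$, the same argument gives $\dot X_d=B_dX_d$, where $\dot X_d$ has columns
$$\int r^i(\dot\gamma_{kd}+\dot\theta_{kd}r)\,x_{kd}(r)\,dr .$$
The directions satisfying this condition form subspaces that decrease with $J$. For a direction in all of them, $B_d$ is the same for all large $J$, because $X_d$ has full row rank. Hence
$$
(\dot\gamma_{kd}+\dot\theta_{kd}r)\,x_{kd}(r)=B_d\,x_{kd}(r)\quad\text{for almost every }r .
$$
By (P1), $B_d$ is scalar. It follows that $\dot\theta_{kd}=0$ and $\dot\gamma_{kd}=\dot\gamma_{1d}=0$. Thus no nonzero direction is tangent when $J$ is large.

Near the true matrices, the squared distances in Stage 1 are smooth. The Hessian of the population criterion in direction $\dot\vartheta$ is twice the sum of the squared normal components of the three derivatives. It is therefore positive definite. Step 1, compactness, and the implicit function theorem show that $\hat\vartheta$ is a smooth function of finitely many sample moments near their population values. The same holds for the fitted matrices.

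*Step 3: the weights.* At the population values, (8) is equivalent to the system with $X$ and $X_{1-z}$ in place of $M$ and $M_{1-z}$. That system has full row rank if $X_{1-z}$ maps $(\ker X)^{J+1}$ onto $\mathbb R^{m_2}$.

These images increase with $J$. If a vector $u$ annihilates all of them, then
$$u^\top\sum_j\nu_jx_{j,1-z}(r)=0$$
for almost every $r$ and all $\nu\in\ker X$. Property (P2) gives $u=0$. The system therefore has full row rank for large $J$, and its minimum-norm solution is smooth in the fitted matrices.

For a population solution, put $\lambda(r)=\sum_ir^i\lambda^{(i)}$. Then $\lambda(r)-e_k\in\ker X$ for every $r$. By (S3) and Assumption 1,
$$
\sum_j\int\lambda_j(r)\{W_j(\ell_1,r,0)+W_j(\ell_1,r,1)\}\,dr
$$
is the distribution of $H_2$ in site $k$. The part with treatment $1-z$ has coordinates $X_{1-z}\lambda=0$ in a fixed basis, so it vanishes. Hence $(M_z\lambda)_1=E_kR_2(z)$. Also $(Me_k)_1=E_kR_1$. The population value of (9) is therefore $E_kY(z)$.

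*Step 4: inference.* Each $\hat\Delta_k$ is, near the population moments, a smooth function of finitely many sample means with finite variances. That function equals $\Delta_k$ at the population moments. The central limit theorem and the delta method give asymptotic normality. The bootstrap is consistent for such sample means and for continuously differentiable functions of them (van der Vaart, 1998, Theorems 23.4 and 23.5), which completes the proof. ∎
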